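\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Fourier frequencies in affine IFS with memory]{Fourier frequencies in affine iterated function systems with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-affine measure of a Hadamard triple $(R,B,L)$ has independent digits, and it is known to have an orthonormal basis of exponentials. We remove the independence: the set $B$ from which a digit is drawn may depend on all the digits that follow it. If the digit process is weak Bernoulli, as it is for every primitive graph-directed system, then the measure reduced modulo $\bz^d$ is spectral. In $\br^d$, the measure has a spectrum of integer vectors if and only if it is singular to its nonzero integer translates. When there is overlap, we determine when the spectrum lifts from the torus, and for independent digits it always does. The resulting spectral measures need not be infinite convolutions.
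\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be an expansive integer matrix and $B$ a finite subset of $\bz^d$. The invariant measure of the iterated function system (IFS) $\tau_b(x)=R^{-1}(x+b)$, $b\in B$, is the law of
\[
X=\sum_{n\geq1}R^{-n}b_n,
\]
where the digits $b_n$ are independent and uniform in $B$. Many natural measures have the same form with dependent digits, for instance Markov measures and the measures of graph-directed systems. We ask when such a measure has a Fourier basis, that is, an orthonormal basis of functions $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$.

The algebraic condition behind Fourier bases on fractals is that $(R,B,L)$ be a Hadamard triple for some $L\subset\bz^d$. The orthogonality relations it provides do not need independence. They survive if $B$ depends on the later digits, provided that $L$ stays fixed. The difficulty is completeness. The known proofs use the factorization of the Fourier transform into scalar trigonometric polynomials, and this factorization is lost when the digits are dependent.

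Our main result, Theorem \ref{thmain}, proves completeness for all weak Bernoulli digit processes of this kind. It comes from a statement about invariant measures on the torus, Theorem \ref{thinv}: if such a measure satisfies the orthogonality relations of a set $L$, and a fixed part of its mass fits into $(\#L)^n$ cells of level $n$, then total ergodicity makes it spectral. The proof needs no information on where the Fourier transform is nonzero. Section \ref{secex} gives a Markov measure to which the theorem applies and which is not an infinite convolution. It also shows that, with dependent digits, the passage from the torus to $\br^d$ can fail.

The subject began with Jorgensen and Pedersen \cite{JoPe98}. {\L}aba and Wang \cite{LaWa02} proved that Hadamard triples on the line give spectral measures. Dutkay and Jorgensen \cite[Theorem 3.8]{DuJo07} proved this in $\br^d$ under a reducibility condition, and conjectured that the condition is not needed. Dutkay, Haussermann and Lai \cite{DHL19} proved the conjecture. Their theorem is the independent case of Theorem \ref{thmain}, and we obtain it along the way. Other work lets the triple change with the level \cite{Str00,DuLa17,AFL19,LMW22,LiWa22} or spreads it over several levels \cite{AnLa23}. In all these papers the measure is an infinite convolution.

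\section{Definitions and preliminaries}

We first describe the digit processes. We then restate the Hadamard condition in terms of conditional measures, which is the form used in the proofs. Throughout, $\bt^d=\br^d/\bz^d$ and $\hat\mu(\lambda)=\int e_\lambda\,d\mu$. The matrix $R$ has integer entries and all its eigenvalues have modulus greater than one. We write $S=R^T$.

\begin{definition}
A set $\Lambda$ is a \emph{spectrum} of a probability measure $\mu$ if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$. The measure is then \emph{spectral}. For a measure on $\bt^d$ we require $\Lambda\subset\bz^d$.
\end{definition}

\begin{definition}
Let $B,L\subset\bz^d$ have $N$ elements each. Then $(R,B,L)$ is a \emph{Hadamard triple} if the matrix $N^{-1/2}(e^{2\pi iR^{-1}b\cdot l})_{b\in B,l\in L}$ is unitary. The elements of $B$ are then incongruent modulo $R\bz^d$.
\end{definition}

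\begin{definition}\label{defproc}
A \emph{digit process} is a stationary sequence $(\xi_n)_{n\geq1}$ in a finite alphabet $\mathcal E$, together with a labelling $b:\mathcal E\to\bz^d$. Its \emph{measure} $\mu$ is the law of $X=\sum_{n\ge1}R^{-n}b(\xi_n)$. We denote by $\bar\mu$ the image of $\mu$ in $\bt^d$.

It is a \emph{Hadamard process} for $(R,L)$ if, almost surely, the conditional law of $\xi_1$ given $\xi_2,\xi_3,\dots$ is uniform on $N=\#L$ letters whose labels form a set $B$ such that $(R,B,L)$ is a Hadamard triple. The set $B$ may depend on $\xi_2,\xi_3,\dots$.

It is \emph{weak Bernoulli} if, with $\xi_{\le n}=(\xi_1,\dots,\xi_n)$,
\[
\beta(g):=\sup_n\ \E\max_{U\subset\mathcal E^n}\bigl|\bp(\xi_{\le n}\in U\mid \xi_{n+g+1},\xi_{n+g+2},\dots)-\bp(\xi_{\le n}\in U)\bigr|
\]
tends to $0$ as $g\to\infty$.
\end{definition}

Weak Bernoulli processes are mixing, and stationary irreducible aperiodic finite Markov chains are weak Bernoulli; see \cite{Bra05}.

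\begin{definition}\label{defgraph}
A \emph{Hadamard graph} is a finite, strongly connected, aperiodic directed graph with edges labelled in $\bz^d$, such that $N$ edges leave each vertex $v$, and their labels form a set $B_v$ for which $(R,B_v,L)$ is a Hadamard triple.
\end{definition}

Run the stationary random walk on such a graph, with decreasing indices: the edge $\xi_n$ is chosen uniformly among those leaving $v_n$, and it ends at $v_{n-1}$. This is a weak Bernoulli Hadamard process. Its measure is the graph-directed measure, in the sense of \cite{MaWi88}, given by
\[
\mu=\sum_v\mu_v,\qquad \mu_w=\frac1N\sum_v\sum_{\xi:\,v\to w}\mu_v\circ\tau_{b(\xi)}^{-1}.
\]
A graph with one vertex is just a Hadamard triple.

\subsection{Fibres}
Let $\nu$ be a compactly supported probability measure on $\br^d$ or $\bt^d$. Let $\pi$ be the reduction modulo $\bz^d$ in the first case, and an endomorphism with finite kernel in the second. The conditional measures $\nu^y$ on the sets $\pi^{-1}(y)$ are finitely supported. We call them the \emph{$\pi$-fibres} of $\nu$, or simply the \emph{fibres} when $\nu$ lives on $\br^d$. Let $H_\pi\subset L^2(\nu)$ consist of the functions of the form $g\circ\pi$.

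\begin{lemma}\label{lemfib}
Let $C$ be a finite set of frequencies.
\begin{enumerate}
\item[(a)] The spaces $e_cH_\pi$, $c\in C$, are mutually orthogonal if and only if the $e_c$ are orthonormal in $L^2(\nu^y)$ for a.e.\ $y$. Every atom of $\nu^y$ then has mass at most $1/\#C$.
\item[(b)] $L^2(\nu)$ is the orthogonal sum of these spaces if and only if $C$ is a spectrum of a.e.\ $\nu^y$. Then $\nu^y$ is uniform on $\#C$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $e_cH_\pi$ and $e_{c'}H_\pi$ are orthogonal exactly when $\int e_{c-c'}\,d\nu^y=0$ a.e. In that case the projection onto their sum acts on each $L^2(\nu^y)$ as the projection onto the span of the $e_c$. Testing on a countable dense set of continuous functions gives the equivalence in (b). Bessel's inequality for the indicator of an atom of mass $p$ reads $\#C\,p^2\le p$, with equality for a basis.
\end{proof}

\subsection{Towers}\label{sectow}
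The proofs allow the matrix to change with the level. Let $R_1,R_2,\dots$ be nonsingular integer matrices. Put $R_{k,n}=R_n\cdots R_{k+1}$ and $S_{k,n}=R_{k,n}^T$, with $R_{k,k}=I$. We assume that $R_{0,n}^{-1}\to0$, so that $R_{k,n}^{-1}\to0$ for every $k$. For a probability measure $\nu$ on $\bt^d$, let $\nu_n$ be its image under $R_{0,n}$, and let $\mathcal F_n$ be the $\sigma$-algebra generated by $R_{0,n}$. The \emph{tail} is $\bigcap_n\mathcal F_n$, taken modulo null sets. When no sequence is mentioned, $R_n=R$ for all $n$.

\begin{definition}\label{deftow}
(a) The measure $\nu$ is a \emph{Hadamard tower} if for every $n\geq1$ some $L_n\subset\bz^d$ is a spectrum of a.e.\ $R_n$-fibre of $\nu_{n-1}$. We then write $N_{k,n}=\#L_{k+1}\cdots\#L_n$.

(b) The measure $\nu$ is \emph{concentrated at the rate} $(a_n)$ if there are a bounded set $K\subset\br^d$ and sets $F_n\subset\bt^d$ with $\#F_n\le a_n$ such that
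\[
\limsup_{n\to\infty}\nu(F_n+R_{0,n}^{-1}K)>0.
\]

(c) A spectrum $\Lambda$ of $\nu$ is \emph{adapted} if, for all $n$ and $\lambda\in\Lambda$, the set
$\Lambda_{n,\lambda}=\{j\in\bz^d\mid\lambda+S_{0,n}j\in\Lambda\}$
is a spectrum of $\nu_n$.
\end{definition}

For example, a spectrum of an $R$-invariant measure is adapted if $\Lambda=L+S\Lambda$ with the elements of $L$ incongruent modulo $S\bz^d$.

The equal weights in Definition \ref{defproc} are explained by the next lemma. It is the counterpart of \cite[Lemma 2.7]{DuJo07}, and the translation argument comes from \cite{DuLa14}.

\begin{lemma}
Let $\nu$ be an $R$-invariant spectral measure on $\bt^d$ with trivial tail. Then, for some integer $N$, a.e.\ $R$-fibre of $\nu$ is uniform on $N$ points.
\end{lemma}

\begin{proof}
Let $p_n(x)$ be the mass of $x$ in its $R^n$-fibre. Take $t\in\ker R^n$ and a set $E$ on which $r(x)=p_n(x)/p_n(x+t)$ is defined, bounded and greater than $1$. Define $g$ by $g(x+t)=r(x)1_E(x)$. The measure $g\nu$ is a translate of $1_E\nu$, so Parseval's identity gives $\nu(E)=\|g\|^2=\int_Er\,d\nu$. Hence $\nu(E)=0$. So the $R^n$-fibres are uniform, and $p_n$ is $\mathcal F_n$-measurable. Then $p_1=p_n/(p_{n-1}\circ R)$ is $\mathcal F_n$-measurable for every $n$, and so it is constant.
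\end{proof}

\section{Statement of results}

\begin{theorem}\label{thmain}
Let $\mu$ be the measure of a weak Bernoulli Hadamard process in $\br^d$.
\begin{enumerate}
\item[(a)] The measure $\bar\mu$ has an adapted spectrum $\Lambda\subset\bz^d$.
\item[(b)] The measure $\mu$ has a spectrum in $\bz^d$ if and only if it is singular to each of its translates by a nonzero vector of $\bz^d$.
\item[(c)] For a finite set $C\subset\br^d$, the family $(e_{c+\lambda})_{c\in C,\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$ if and only if $C$ is a spectrum of a.e.\ fibre of $\mu$.
\item[(d)] If the process comes from a Hadamard graph, then $\mu$ has only finitely many fibres up to translation, and $L^2(\mu)$ has a frame of exponentials. If the graph has one vertex, then a set $C$ as in \textup{(c)} exists, so $\mu$ is spectral.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rembox}
The spectrality in (d) is the theorem of \cite{DHL19}, and it contains \cite[Theorem 3.8]{DuJo07}. With several vertices $\mu$ need not be spectral (Example \ref{exobs}).

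The condition in (b) is automatic for ordinary expansions, where $R=\operatorname{diag}(r_1,\dots,r_d)$, $r_i\ge2$, and the labels lie in $\prod_i\{0,\dots,r_i-1\}$. Indeed $X\in[0,1]^d$, and by ergodicity each coordinate of $X$ is a.s.\ $0$, a.s.\ $1$, or a.s.\ in $(0,1)$. So all these measures are spectral in $\br^d$.
\end{remark}

Part (a) rests on the following theorem, in which no digits appear. A measure is \emph{totally ergodic} if it is ergodic for every power of $R$.

\begin{theorem}\label{thinv}
Let $\nu$ be a totally ergodic $R$-invariant probability measure on $\bt^d$, and let $L\subset\bz^d$ have $N$ elements. Assume that
\begin{equation}\label{eqorth}
\hat\nu(l-l'+Sj)=0\qquad(l\neq l'\in L,\ j\in\bz^d),
\end{equation}
and that $\nu$ is concentrated at the rate $(N^n)$. Then $\nu$ has an adapted spectrum.
\end{theorem}

In the weak Bernoulli class this gives a necessary and sufficient condition.

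\begin{corollary}\label{coriff}
Let $\mu$ be the measure of any weak Bernoulli digit process. Then $\bar\mu$ has an adapted spectrum if and only if almost all its $R$-fibres have a common spectrum.
\end{corollary}

The completeness argument itself does not use stationarity.

\begin{theorem}\label{thtow}
Let $\nu$ and $(R_n)$ be as in Section \textup{\ref{sectow}}. If $\nu$ has an adapted spectrum, then it is a Hadamard tower with trivial tail. Conversely, a Hadamard tower with trivial tail has an adapted spectrum, provided that it is concentrated at the rate $(N_{0,n})$.
\end{theorem}

The concentration hypothesis cannot be dropped from Theorem \ref{thtow}, and ergodicity is not enough in Theorem \ref{thinv}; see Example \ref{exsharp}.

\section{Proofs}

A Hadamard tower has many finite orthonormal sets of exponentials. We average the Bessel sum of a function over these sets. The average is given by a positive kernel, and along a subsequence it tends to a fixed positive multiple of the squared norm. So one of the sets captures a fixed share of any given function, and we repeat this on the remainder.

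\medskip\noindent\textbf{Finite orthonormal sets.}
Let $\nu$ be a Hadamard tower. A \emph{$(k,n)$-set} is a set of $N_{k,n}$ integer vectors such that the difference of any two distinct elements lies in
\begin{equation}\label{eqdiff}
S_{k,i-1}(l-l')+S_{k,i}\bz^d\quad\text{for some }k<i\le n\text{ and }l\ne l'\in L_i.
\end{equation}

\begin{lemma}\label{lemsets}
\textup{(a)} Every $(k,n)$-set is a spectrum of a.e.\ $R_{k,n}$-fibre of $\nu_k$. In particular its exponentials are orthonormal in $L^2(\nu_k)$.

\textup{(b)} There is a $(k,n)$-set containing $0$. Translating a $(k,n)$-set, or changing its elements modulo $S_{k,n}\bz^d$, gives another one.

\textup{(c)} If $\Lambda$ is a $(0,k)$-set and $M_\lambda$, $\lambda\in\Lambda$, are $(k,n)$-sets, then $\bigcup_\lambda(\lambda+S_{0,k}M_\lambda)$ is a $(0,n)$-set.
\end{lemma}

\begin{proof}
The $R_{k,n}$-fibres are obtained by composing the fibres of the single steps. By Lemma \ref{lemfib} they are uniform on $N_{k,n}$ points. If $j$ belongs to the set (\ref{eqdiff}), then $e_j$ is $e_{l-l'}\circ R_{k,i-1}$ times a function of $R_{k,i}x$. Its conditional expectation given $R_{k,i}x$ vanishes, and hence so does the one given $R_{k,n}x$. Counting dimensions proves (a).

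The elements of $L_i$ are incongruent modulo $R_i^T\bz^d$. So $\sum_{k<i\le n}S_{k,i-1}L_i$ is a $(k,n)$-set, and the elements of any $(k,n)$-set are incongruent modulo $S_{k,n}\bz^d$. The rest follows from (\ref{eqdiff}), since the lattices $S_{k,i}\bz^d$ decrease with $i$ and $S_{0,k}S_{k,i}=S_{0,i}$.
\end{proof}

For $f\in L^2(\nu)$ put $(T_{k,\lambda}f)(y)=\int f\,\overline{e_\lambda}\,d\nu^y$, where $\nu^y$ is the $R_{0,k}$-fibre over $y$. For $j\in\bz^d$ and every $(0,k)$-set $\Lambda$ we have
\begin{equation}\label{eqT}
\ip{f}{e_{\lambda+S_{0,k}j}}_{\nu}=\ip{T_{k,\lambda}f}{e_j}_{\nu_k},\qquad
\sum_{\lambda\in\Lambda}\|T_{k,\lambda}f\|^2=\|f\|^2.
\end{equation}

\medskip\noindent\textbf{The averaged Bessel sum.}
Let $\kappa(u)=\prod_i\max(1-|u_i|,0)$. Its Fourier transform is $\psi(u)=\prod_i(\sin\pi u_i/\pi u_i)^2$, and
\begin{equation}\label{eqpart}
\sum_{z\in\bz^d}\kappa(u+z)=\sum_{z\in\bz^d}\psi(u+z)=1\qquad(u\in\br^d).
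\end{equation}
For $\eta\in\br^d$ and $g\in L^2(\nu_k)$ define
\begin{align*}
\Phi^\eta_{k,n}(x)&=\sum_{z\in\bz^d}(\kappa\,\overline{e_\eta})\bigl(R_{k,n}(x+z)\bigr),\\
Q^\eta_{k,n}(g)&=N_{k,n}\iint\Phi^\eta_{k,n}(x-x')\,\overline{g(x)}\,g(x')\,d\nu_k(x)\,d\nu_k(x').
\end{align*}
The function $\Phi_{k,n}^\eta$ is continuous on $\bt^d$. Its Fourier coefficients are $|\det R_{k,n}|^{-1}\psi(S_{k,n}^{-1}j+\eta)$, and they are summable. Therefore
\begin{equation}\label{eqQ}
Q^\eta_{k,n}(g)=\frac{N_{k,n}}{|\det R_{k,n}|}\sum_{j\in\bz^d}\psi(S_{k,n}^{-1}j+\eta)\,|\ip{g}{e_j}|^2.
\end{equation}

\begin{lemma}\label{lemavg}
For every $g\in L^2(\nu_k)$ and $\eta\in\br^d$ there is a $(k,n)$-set $M$ with
\[
Q^\eta_{k,n}(g)\le\sum_{j\in M}|\ip{g}{e_j}|^2\le\|g\|^2.
\]
\end{lemma}

\begin{proof}
For a class $r$ modulo $S_{k,n}\bz^d$, let $a(r)$ be the part of the sum in (\ref{eqQ}) with $j\in r$. Fix a $(k,n)$-set $M_0$. Then $Q^\eta_{k,n}(g)$ is the mean of $\sum_{j\in M_0}a(t+j)$ over all classes $t$. Choose $t$ for which this sum is at least its mean. By (\ref{eqpart}), $a(r)$ is a convex combination of the numbers $|\ip{g}{e_j}|^2$, $j\in r$, so one of them is at least $a(r)$. Choose such a representative in each class of $t+M_0$. These form a $(k,n)$-set by Lemma \ref{lemsets}(b). The second inequality is Bessel's.
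\end{proof}

\begin{lemma}\label{lemmass}
If a probability measure $\nu$ on $\bt^d$ is concentrated at the rate $(a_n)$, then
\[
\limsup_n\ a_n\iint\Phi^0_{0,n}(x-x')\,d\nu(x)\,d\nu(x')>0.
\]
\end{lemma}

\begin{proof}
Cover $K$ by $q$ cubes of side $1/2$. This splits $F_n+R_{0,n}^{-1}K$ into at most $qa_n$ disjoint pieces $P$, with $\Phi^0_{0,n}(x-x')\ge2^{-d}$ for $x,x'\in P$. The kernel is nonnegative, and $\sum_P\nu(P)^2\ge\nu(F_n+R_{0,n}^{-1}K)^2/(qa_n)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{proplim}
Let $\nu$ be a Hadamard tower, concentrated at the rate $(N_{0,n})$. There are $n_i\to\infty$ and functions $0\le D_k\le1$ such that, for all $k$, all $g\in L^2(\nu_k)$ and all sequences $\eta_i\to0$,
\begin{equation}\label{eqlim}
\lim_iQ^{\eta_i}_{k,n_i}(g)=\int|g|^2D_k\,d\nu_k.
\end{equation}
Moreover $\int D_0\,d\nu>0$, and $D_0=D_k\circ R_{0,k}$ a.e.\ for every $k$.
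\end{proposition}

\begin{proof}
Consider the positive measures
\[
d\rho_{k,n}=N_{k,n}\Phi^0_{k,n}(x-x')\,d\nu_k(x)\,d\nu_k(x').
\]
Their masses $Q^0_{k,n}(1)$ are at most $1$. By Lemma \ref{lemmass} and a diagonal argument, choose $n_i$ so that $\rho_{k,n_i}$ converges weakly for every $k$, with a nonzero limit for $k=0$. Since $\kappa$ has compact support and $R_{k,n}^{-1}\to0$, the limit lives on the diagonal. We regard it as a measure $\sigma_k$ on $\bt^d$.

We have $|\Phi^\eta_{k,n}-\Phi^0_{k,n}|\le2\pi\sqrt d\,|\eta|\,\Phi^0_{k,n}$. Hence $Q^{\eta_i}_{k,n_i}(g)\to\int|g|^2d\sigma_k$ for continuous $g$. Lemma \ref{lemavg} gives $\sigma_k\le\nu_k$, so $\sigma_k=D_k\nu_k$ with $0\le D_k\le1$. The square roots of the forms $Q^\eta_{k,n}$ are seminorms dominated by the norm of $L^2(\nu_k)$. So (\ref{eqlim}) extends to all $g$.

Let $r$ run through representatives of $\bz^d/S_{0,k}\bz^d$. Splitting (\ref{eqQ}) into classes and using (\ref{eqT}), we get
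\[
Q^0_{0,n}(f)=\frac{N_{0,k}}{|\det R_{0,k}|}\sum_rQ^{S_{0,n}^{-1}r}_{k,n}(T_{k,r}f).
\]
The fibre $\nu^y$ is uniform on $N_{0,k}$ points of a coset of the finite group $\ker R_{0,k}$. Plancherel's formula on this group gives
\[
\frac{N_{0,k}}{|\det R_{0,k}|}\sum_r|T_{k,r}f(y)|^2=\int|f|^2\,d\nu^y.
\]
Let $n=n_i\to\infty$. Since $S_{0,n}^{-1}r\to0$, we obtain $\int|f|^2D_0\,d\nu=\int|f|^2\,(D_k\circ R_{0,k})\,d\nu$ for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtow}]
Let $\Lambda$ be adapted and $\lambda\in\Lambda$. Then $e_\lambda L^2(\mathcal F_n)$ is spanned by the basis vectors whose frequencies are congruent to $\lambda$ modulo $S_{0,n}\bz^d$. Since $\bigcap_nS_{0,n}\bz^d=\{0\}$, these spaces intersect in $\mathbb Ce_\lambda$, so the tail is trivial. Let $L_n$ contain one element from each class of $\Lambda_{n-1,\lambda}$ modulo $R_n^T\bz^d$. Adaptedness gives $L^2(\nu_{n-1})=\bigoplus_{l\in L_n}e_lH_{R_n}$. By Lemma \ref{lemfib}, $\nu$ is a Hadamard tower.

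For the converse, apply Proposition \ref{proplim}. Since the tail is trivial, all the $D_k$ equal one constant $\delta>0$. We claim that if $\Lambda_0$ is a $(0,k_0)$-set and $f\perp e_\lambda$ for all $\lambda\in\Lambda_0$, then there are $n>k_0$ and a $(0,n)$-set $\Lambda'\supset\Lambda_0$ with
\begin{equation}\label{eqgreedy}
\sum_{\lambda\in\Lambda'}|\ip{f}{e_\lambda}|^2\ge\frac\delta4\|f\|^2.
\end{equation}

By the reverse martingale theorem, $\|T_{k,\lambda}f\|\to|\ip{f}{e_\lambda}|=0$ as $k\to\infty$, for each $\lambda\in\Lambda_0$. Choose $k\ge k_0$ with $\sum_{\lambda\in\Lambda_0}\|T_{k,\lambda}f\|^2\le\|f\|^2/2$. By Lemma \ref{lemsets}, $\Lambda_0$ is contained in a $(0,k)$-set $\Lambda_1$, and (\ref{eqT}) gives
\[
\sum_{\lambda\in\Lambda_1\setminus\Lambda_0}\|T_{k,\lambda}f\|^2\ge\frac12\|f\|^2.
\]
Take $n=n_i>k$ so large that $Q^0_{k,n}(T_{k,\lambda}f)\ge\frac\delta2\|T_{k,\lambda}f\|^2$ for all $\lambda\in\Lambda_1$. For $\lambda\in\Lambda_1\setminus\Lambda_0$, let $M_\lambda$ be the set which Lemma \ref{lemavg} provides for $T_{k,\lambda}f$. For $\lambda\in\Lambda_0$, let $M_\lambda$ be any $(k,n)$-set containing $0$. Then $\Lambda'=\bigcup_{\lambda\in\Lambda_1}(\lambda+S_{0,k}M_\lambda)$ contains $\Lambda_0$ and satisfies (\ref{eqgreedy}), by (\ref{eqT}). This proves the claim.

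Now list the characters of $\bt^d$ so that each occurs infinitely often, and start from the $(0,0)$-set $\{0\}$. At each step, apply the claim to the component of the next character orthogonal to the exponentials already chosen. The squared distance from this character to their span is multiplied by at most $1-\delta/4$. So the union $\Lambda$ of the chosen sets is a spectrum.

If $\lambda,\lambda'\in\Lambda$ are incongruent modulo $S_{0,n}\bz^d$, then their difference satisfies (\ref{eqdiff}) with $k=0$ and some $i\le n$. Hence $e_{\lambda'}\perp e_\lambda L^2(\mathcal F_n)$. This space is therefore spanned by the basis vectors with frequencies congruent to $\lambda$, and $\Lambda$ is adapted.
\end{proof}

\medskip\noindent\textbf{Invariant measures.}
In the stationary case, concentration also forces the fibres to have the right size and the tail to have an atom.

\begin{proof}[Proof of Theorem \ref{thinv}]
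Let $p(x)$ be the mass of $x$ in its $R$-fibre. By (\ref{eqorth}) and Lemma \ref{lemfib}(a), the $e_l$, $l\in L$, are orthonormal on a.e.\ fibre, and $p\le1/N$. Let $w_n(x)$ be $N^n$ times the mass of $x$ in its $R^n$-fibre. Then $w_n(x)=\prod_{i=0}^{n-1}Np(R^ix)\le1$ a.e.

Write $\Phi_n=\Phi^0_{0,n}$. By (\ref{eqpart}), $\sum_{R^nx'=y}\Phi_n(x-x')=1$ for all $x,y$. Integrating first over the fibres, we get for every $x$ and every bounded $h\geq0$
\begin{equation}\label{eqmax}
N^n\int\Phi_n(x-x')h(x')\,d\nu(x')\le\int\max_{R^nx'=y}w_n(x')h(x')\,d\nu(y).
\end{equation}
Let $d\rho_n=N^n\Phi_n(x-x')\,d\nu(x)\,d\nu(x')$. This measure is symmetric, and (\ref{eqmax}) with $h=1$ shows that its marginals are at most $\nu$. Taking for $h$ the indicator of $\{w_n\le\varepsilon\}$, we find that its mass is at most $\varepsilon+\nu\{w_n>\varepsilon\}$.

If $p<1/N$ on a set of positive measure, then $w_n\to0$ a.e., by ergodicity. The mass of $\rho_n$ then tends to $0$, contrary to Lemma \ref{lemmass}. So $p=1/N$ a.e., the $R$-fibres have $N$ atoms, and $\nu$ is a Hadamard tower with $L_n=L$.

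Let $E$ be a tail set. By (\ref{eqmax}) with $h=1_E$, we have $Q^0_{0,n}(1_E)=\rho_n(E\times E)\le\nu(E)^2$. Proposition \ref{proplim} gives $\int_ED_0\,d\nu\le\nu(E)^2$. If the tail had no atom, summing over partitions into small tail sets would give $\int D_0\,d\nu=0$. So it has an atom.

Composition with $R$ is an isometry $V$ of $L^2(\nu)$ which maps $\bigcap_nV^nL^2(\nu)$ onto itself. So $E\mapsto R^{-1}E$ is a measure-preserving automorphism of the tail. It permutes the finitely many atoms of largest measure, and some power fixes one of them. By total ergodicity this atom has measure $1$. Thus the tail is trivial, and Theorem \ref{thtow} applies.
\end{proof}

\begin{lemma}\label{lemwb}
For a weak Bernoulli digit process, $\bar\mu$ is $R$-invariant and totally ergodic. Suppose also that, for every $n$, the point $Y=X\bmod\bz^d$ lies a.s.\ in a set $F_n$ of at most $N^n$ points which depends only on $\xi_{n+1},\xi_{n+2},\dots$. Then $\bar\mu$ is concentrated at the rate $(N^n)$.
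\end{lemma}

\begin{proof}
The system $(\bt^d,R,\bar\mu)$ is a factor of the shift, which is mixing. This proves the first statement.

Fix $g$ with $\beta(g)<1/2$ and let $n>g$. Choose a value of $(\xi_{n+1},\xi_{n+2},\dots)$ for which $Y\in F_n$ with conditional probability $1$, and for which the conditional and unconditional laws of $\xi_{\le n-g}$ differ by less than $1/2$ on every set. Let $U$ be the set of words of length $n-g$ with positive conditional probability. Then $\bp(\xi_{\le n-g}\in U)\ge1/2$, and every word of $U$ begins a sequence for which $Y\in F_n$. Let $K_0$ be the compact set of all sums $\sum_i R^{-i}b_i$ with $b_i\in b(\mathcal E)$, and put $K=R^g(K_0-K_0)$. Then $\bar\mu(F_n+R^{-n}K)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coriff}]
Necessity is part of Theorem \ref{thtow}. If $L$ is a common spectrum with $N$ elements, then (\ref{eqorth}) holds, and $Y$ is one of the $N^n$ atoms of the fibre over $R^nY$. The point $R^nY$ is determined by $\xi_{n+1},\xi_{n+2},\dots$. Apply Lemma \ref{lemwb} and Theorem \ref{thinv}.
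\end{proof}

\medskip\noindent\textbf{From the torus to $\br^d$.}
For a Hadamard graph put $X_n=\sum_{i\ge1}R^{-i}b(\xi_{n+i})$, $Y_n=X_n\bmod\bz^d$ and $Z_n=(v_n,X_n)$. The label $b(\xi_1)=RX_0-X_1$ is determined modulo $R\bz^d$ by $Y_0$ and $X_1$. Together with $v_1$, this determines $\xi_1$. So $Z_0=\Theta(Y_0,Z_1)$ for a measurable function $\Theta$.

\begin{lemma}\label{lemmult}
There is an integer $m$ such that the conditional law of $Z_0$ given $Y_0$ is a.s.\ uniform on $m$ points. The conditional laws of $Z_1$ given $Y_0$ and given $Y_1$ coincide, and $\Theta(Y_0,\cdot)$ is injective on their atoms.
\end{lemma}

\begin{proof}
Let $P_0$, $P$, $P_1$ be the conditional laws of $Z_0$ given $Y_0$, of $Z_1$ given $Y_0$, and of $Z_1$ given $Y_1$. Indexing by the vertex and the integer part, we view them as vectors in a fixed Euclidean space. Since $P_0$ is the image of $P$ under $\Theta(Y_0,\cdot)$, we have $|P_0|^2\ge|P|^2$, with equality only if this map is injective on the atoms. Since $Y_1=RY_0$, we have $P_1=\E(P\mid Y_1)$. So $\E|P|^2\ge\E|P_1|^2$, with equality only if $P=P_1$.

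By stationarity $\E|P_0|^2=\E|P_1|^2$, and both equalities hold. It follows that $P_0(\{Z_0\})=P_1(\{Z_1\})$ a.s. This function is shift invariant, hence constant. So all atoms have the same mass $1/m$.
\end{proof}

The independent case uses the theorem of Lagarias and Wang \cite{LaWa97}: \emph{if $R$ is an expansive integer matrix on $\br^r$ and $B$ is a complete residue system for $\bz^r/R\bz^r$, then the attractor has positive Lebesgue measure and tiles $\br^r$ by a lattice contained in $\bz^r$.} The invariant measure is then normalized Lebesgue measure on the attractor. So its fibres are uniform on translates of complete residue systems for $\bz^r$ modulo that lattice.

\begin{proposition}\label{propone}
For the measure of a Hadamard triple $(R,B,L)$, almost all fibres have a common spectrum.
\end{proposition}

\begin{proof}
Write $b_n=b(\xi_n)$. By Lemma \ref{lemmult}, the fibre over $Y_n$ is uniform on $X_n+A_n$, where $0\in A_n\subset\bz^d$ and $\#A_n=m$. We may assume $m\ge2$. Let $\mathcal A$ be the finite family of values which $A_0$ takes with positive probability.

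\emph{Step 1: periods.} Call $k\in\bz^d$ a \emph{period} if $B-k\equiv B$ modulo $R\bz^d$. The periods form a group. For a period $k$ and $b\in B$, let $b^k$ be the digit congruent to $b-k$, and put
\[
\varphi_b(k)=R^{-1}(b^k-b+k)\in\bz^d.
\]
The map $b\mapsto b^k$ permutes $B$, and
\begin{equation}\label{eqcoc}
\varphi_b(k+k')=\varphi_b(k)+\varphi_{b^k}(k').
\end{equation}
By Lemma \ref{lemmult}, each $X_1+k$ with $k\in A_1$ is an atom of the law of $X_1$ given $Y_0$. So $R^{-1}(b'+X_1+k)-X_0\in\bz^d$ for some $b'\in B$, and these vectors form $A_0$. Since $b_1$ is independent of $A_1$, every $A\in\mathcal A$ consists of periods, and $\varphi_b(A)\in\mathcal A$ for every $b\in B$.

\emph{Step 2: maximality.} Let $\mathcal A'$ be a nonempty finite family of $q$-element sets of periods, closed under all the $\varphi_b$. We claim that $q\le m$, and that $\mathcal A\subset\mathcal A'$ if $q=m$.

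Applying $\varphi_b$ with $b$ uniform defines a finite Markov chain on the orderings of the members of $\mathcal A'$. A stationary distribution gives a stationary sequence $(\mathbf k_n,b_n)$ with $\mathbf k_{n-1}=\varphi_{b_n}(\mathbf k_n)$, in which $b_n$ is uniform and independent of $(\mathbf k_i)_{i\ge n}$ and $(b_i)_{i>n}$ jointly. Let $k_n$ be a fixed coordinate of $\mathbf k_n$. The digits $b_n^{k_n}=b_n+Rk_{n-1}-k_n$ are again independent and uniform. So $X_0+k_0=\sum_nR^{-n}b_n^{k_n}$ has law $\mu$, and it is a.s.\ an atom of the fibre over $Y_0$. Hence all $q$ coordinates of $\mathbf k_0$ lie in $A_0$, which proves the claim.

\emph{Step 3: an invariant subgroup.} Let $\Gamma$ be the group generated by the sets in $\mathcal A$, and let $W$ be its linear span. By (\ref{eqcoc}), $\varphi_b(\Gamma)\subset\Gamma$ for all $b$. For $k\in\Gamma\cap R\bz^d$ we have $\varphi_b(k)=R^{-1}k$, so $\Gamma\cap R\bz^d\subset R\Gamma$. The left side spans $W$, and thus $RW=W$.

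The group $\Gamma/(\Gamma\cap R\bz^d)$ embeds in $(W\cap\bz^d)/R(W\cap\bz^d)$, which has order $|\det(R|_W)|$. So the covolume of $\Gamma\cap R\bz^d$ in $W$ is at most that of $R\Gamma$, and the two lattices are equal. In particular $R\Gamma\subset\Gamma$, and $b^k-b\in-k+R\Gamma$ for $k\in\Gamma$. The nonempty intersections of $B$ with the cosets of $\Gamma$ are therefore translates of complete residue systems $B_0,\dots,B_{s-1}$ for $\Gamma/R\Gamma$. Repeating one if necessary, we take $s\ge2$.

\emph{Step 4: an auxiliary tile.} On the lattice $\bz\times\Gamma$ in $\br\times W$, consider
\[
R^\dagger(t,x)=(st,Rx),\qquad B^\dagger=\{(i,b)\mid0\le i<s,\ b\in B_i\}.
\]
The set $B^\dagger$ is a complete residue system, hence part of a Hadamard triple. Let $m^\dagger$ and $\mathcal A^\dagger$ be defined for this system as above. Its attractor lies in $[0,1]\times W$, so the members of $\mathcal A^\dagger$ lie in $\{0\}\times\Gamma$, which we identify with $\Gamma$. By the theorem of Lagarias and Wang they are complete residue systems for $\Gamma/\Gamma_0$, where $\Gamma_0$ is the intersection of the tiling lattice with $\Gamma$.

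On $\Gamma$ the two systems have the same maps $\varphi$. Step 2, applied to each system with the family of the other, gives $m=m^\dagger$ and $\mathcal A=\mathcal A^\dagger$. Each of the $m$ characters of $\Gamma/\Gamma_0$ is the restriction of some $e_c$, $c\in\br^d$. These $m$ vectors form a spectrum of a.e.\ fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
(a) Write $X=R^{-1}(b(\xi_1)+X')$, where $X'$ depends only on $\xi_2,\xi_3,\dots$. For $l\neq l'$ in $L$ and $j\in\bz^d$,
\[
e_{l-l'+Sj}(X)=e_{l-l'}(R^{-1}b(\xi_1))\,e_{l-l'}(R^{-1}X')\,e_j(X').
\]
The first factor has conditional mean zero given $\xi_2,\xi_3,\dots$, by the Hadamard property. So $\bar\mu$ satisfies (\ref{eqorth}). Given $\xi_{n+1},\xi_{n+2},\dots$, the word $\xi_{\le n}$ has $N^n$ possible values. Lemma \ref{lemwb} and Theorem \ref{thinv} now give $\Lambda$.

(c) By (a), $(e_{c+\lambda})_{\lambda\in\Lambda}$ is an orthonormal basis of $e_cH_\pi$, where $\pi$ is the reduction modulo $\bz^d$. Apply Lemma \ref{lemfib}(b).

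(b) The measure $\mu$ is singular to its nonzero integer translates exactly when it is carried by a Borel set meeting each coset of $\bz^d$ at most once. This means that its fibres are point masses. In that case (c) applies with $C=\{0\}$. Conversely, a spectrum in $\bz^d$ gives $L^2(\mu)=H_\pi$, and then the fibres are point masses by Lemma \ref{lemfib}(b).

(d) By Lemma \ref{lemmult}, the masses in the fibres are multiples of $1/m$. The support of $\mu$ is bounded, so there are finitely many fibres up to translation. Take an integer $q$ larger than the diameter of the support, and let $C=q^{-1}\{0,\dots,q-1\}^d$. By (a) and Plancherel's formula on $(\bz/q\bz)^d$,
\[
\sum_{c\in C}\sum_{\lambda\in\Lambda}|\ip{f}{e_{c+\lambda}}|^2=q^d\int\sum_x\mu^y(\{x\})^2|f(x)|^2\,d\bar\mu(y).
\]
This lies between $q^d\|f\|^2/m$ and $q^d\|f\|^2$, so we have a frame. The last statement is Proposition \ref{propone}.
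\end{proof}

\section{Examples}\label{secex}

\begin{example}\label{exmarkov}
Let $\Sigma\subset[0,1]$ be the set of numbers with a base $4$ expansion in which a digit is odd exactly when the next digit is $2$. It is described by a graph with two vertices $u,v$. From $u$ there are a loop labelled $0$ and an edge to $v$ labelled $2$. From $v$ there are two edges to $u$, labelled $1$ and $3$. This is a Hadamard graph for $R=4$ and $L=\{0,1\}$. Its measure $\mu$ has support $\Sigma$, and the digits $0,1,2,3$ have frequencies $\frac13,\frac16,\frac13,\frac16$. By Remark \ref{rembox}, $\mu$ has a spectrum in $\bz$.

This measure is not an infinite convolution of finitely supported measures. Suppose it were. Then $\Sigma=A+\Sigma'$, with $A$ finite and $\Sigma'$ compact of diameter less than $1/8$, and we may assume $\max\Sigma'=0$. The largest point of $\Sigma$ is $\frac{14}{15}=0.(32)^\infty$, and $\frac7{30}=0.0(32)^\infty$ is the left end of the gap $(\frac7{30},\frac38)$, which is longer than $1/8$. So both points belong to $A$. For small $t>0$, if $\frac{14}{15}-t\in\Sigma$, then $-t\in\Sigma'$ and hence $\frac7{30}-t\in\Sigma$. But for $t=16^{-n}/2$, $n\geq1$,
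\[
\tfrac{14}{15}-t=0.(32)^n12(32)^\infty\in\Sigma,\qquad
\tfrac7{30}-t=0.0(32)^{n-1}30(32)^\infty\notin\Sigma.
\]
\end{example}

\begin{example}
The memory can be infinite. Let $\varepsilon_n$ be independent fair bits, and let $\ell_n$ be the number of consecutive zeros starting at position $n+1$. For any function $\theta:\{0,1,2,\dots\}\to\{0,1\}$, put $b_n=2\varepsilon_n+\theta(\ell_n)$. Given the later digits, $b_1$ is uniform on $\{0,2\}$ or on $\{1,3\}$. So this is a Hadamard process for $R=4$ and $L=\{0,1\}$.

The bits $\varepsilon_1,\dots,\varepsilon_{n+g}$ determine $b_1,\dots,b_n$ unless the last $g$ of them vanish. Hence $\beta(g)\le2^{-g}$. Different functions $\theta$ give different measures. Thus multiplication by $4$ has a continuum of ergodic invariant spectral measures of entropy $\log2$.
\end{example}

\begin{example}\label{exobs}
The condition on the fibres in Theorem \ref{thmain}(c) can fail. Let $A\subset\bz$ be any nonempty finite set and $\sigma$ a cyclic permutation of $A$. Take $A$ as the set of vertices. For $\varepsilon=0,1$, draw an edge from $a$ to $a'=\sigma^\varepsilon(a)$ with label $2a'-a+\varepsilon$. This is a Hadamard graph for $R=2$ and $L=\{0,1\}$. The series for $X$ telescopes to $v_0+\sum_n2^{-n}\varepsilon_n$, where $v_0$ is uniform on $A$ and independent of the $\varepsilon_n$. So $\mu$ is normalized Lebesgue measure on $A+[0,1]$.

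Take $A=\{0,1,3\}$. The polynomial $1+z+z^3$ has no root of modulus one, because $z$ and $z^3$ would have to be the two primitive cube roots of unity. So the real zeros of $\hat\mu$ are integers, and a spectrum could be translated into $\bz$. By Theorem \ref{thmain}(b), $\mu$ is not spectral.
\end{example}

\begin{example}\label{exsharp}
The uniform measure on $\{\frac17,\frac27,\frac47\}$ is ergodic for $R=2$, and it satisfies (\ref{eqorth}) and the concentration condition with $L=\{0\}$. Its Fourier transform has no real zeros, as in the last example. So ergodicity is not enough in Theorem \ref{thinv}.

Next let $R_n=16$, $L_n=\{0,8\}$ and $X_n=3^n\sum_{k\ge1}\varepsilon_{n+k}(3/16)^k$, with independent fair bits $\varepsilon_k$. Then $16X_{n-1}=3^n\varepsilon_n+X_n$. A difference of two values of $X_n$ has the form $3^n\sum_k\gamma_k(3/16)^k$ with $\gamma_k\in\{0,\pm1\}$, and the $\gamma_k$ are unique because $3/16<1/3$. If the difference is a nonzero integer, then infinitely many $\gamma_k$ are nonzero, since the power of $2$ in the denominator of a last term could not cancel. This prescribes infinitely many bits, which is an event of probability zero.

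So $X_n$ is a.s.\ determined by $X_n\bmod1$, and the law of $X_0\bmod1$ is a Hadamard tower. Its tail is trivial by Kolmogorov's law. A spectrum for it would be a spectrum of the Bernoulli convolution with ratio $3/16$. By Dai's theorem \cite{Dai12}, a Bernoulli convolution is spectral only if its ratio is the reciprocal of an even integer. So concentration cannot be dropped from Theorem \ref{thtow}.
\end{example}

\medskip\noindent\textbf{Notes on the literature.}
The description of spectra by trees goes back to \cite{DHS09}. Changing the representatives of the frequencies, block by block, is the method of \cite{DHL19}. There, and in the equi-positivity criteria of \cite{AFL19,LMW22,LiWa22}, the representatives are chosen from pointwise lower bounds for the Fourier transform of a tail. We use an average instead. It is a quadratic mean of the kind studied by Strichartz \cite{Str90}.

The disintegration of the invariant measure along an invariant subspace appears in \cite{DuJo07}. The auxiliary tile with one extra coordinate, in Proposition \ref{propone}, is taken from \cite{DHL19}; see also \cite{DuLa17}. Lemma \ref{lemmult} is analogous to the equality of weights in Friedman's work on road colouring \cite{Fri90}. The closest earlier case of dependent digits that we know is the one-stage product form of An and Lai \cite{AnLa23} on the line. After regrouping, its digit set depends on the next digit, although the measure is still self-similar.

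By Theorem \ref{thtow}, a trivial tail is necessary for an adapted spectrum, and Example \ref{exsharp} shows that it is not sufficient for general towers. We have not settled the stationary case.

\begin{problem}
Let $\nu$ be an $R$-invariant measure with trivial tail, whose $R$-fibres have a common spectrum. Must $\nu$ be spectral if no concentration is assumed?
\end{problem}

\end{document}
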